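\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\usepackage{hyperref}

\newcommand{\TLT}{\mathcal{T}}
\newcommand{\MT}{\mathcal{M}}
\newcommand{\ip}{\mathit{Insertpoint}}
\newcommand{\rp}{\mathit{Removepoint}}
\newcommand{\is}{\mathit{Insertstrip}}
\DeclareMathOperator{\Open}{Open}
\DeclareMathOperator{\Strip}{Strip}
\DeclareMathOperator{\Rib}{Rib}
\DeclareMathOperator{\dleft}{left}
\DeclareMathOperator{\dtop}{top}
\DeclareMathOperator{\cro}{cr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\title{A strip insertion for tree-like tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aval, Boussicault and Nadeau showed that a tree-like tableau of size $n+1$ is
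built in a unique way from a tableau of size $n$ and one of its boundary edges,
by inserting a point and, in some cases, a ribbon. We show that a simpler rule
is also bijective: insert the point, then add one empty cell under every column
to its right. This rule involves no ribbon, and its inverse can be read from the
definitions. The theorem for the original insertion follows in a few lines,
with no need for its removal algorithm.
\end{abstract}

\maketitle

\section*{Introduction}

Tree-like tableaux were introduced by Aval, Boussicault and Nadeau~\cite{ABN} as
an equivalent form of permutation tableaux and alternative
tableaux~\cite{SW,CN,Nad}. Much of their usefulness comes from a recursive
construction called $\ip$, which is the subject of the main theorem
of~\cite{ABN}:\medskip

\emph{For $n\geq1$, the procedure $\ip$ is a bijection from
\begin{enumerate}
\item the pairs formed by a tree-like tableau of size $n$ and one of its $n+1$
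boundary edges, onto
\item the tree-like tableaux of size $n+1$.
\end{enumerate}}\medskip

The procedure inserts a row or column ending with a new point. It then compares
this point with a \emph{special point} of the old tableau, and in one of two
cases joins them by a ribbon of empty cells. Most of the proof in~\cite{ABN}
goes into surjectivity. For an arbitrary tableau one has to find a ribbon along
the boundary, show that it can be removed, identify the special point of what
remains, and check in each case that insertion restores the tableau. The later
accounts and extensions that we know, such as~\cite{ABD,Baxter}, rely on the same
mechanism.

In this note we avoid that argument altogether. The columns to the right of the
special point all end with an empty cell, by definition. \emph{If we erase these
cells, the special point becomes a corner}, and it can then be deleted with its
row or column. Read backwards, this is a bijection $\is$ between the two sets
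above (Theorem~\ref{thm:strip}), which uses no ribbon and never looks at the
special point of the old tableau. For $\ip$ itself only injectivity is then left,
and this is the easy half of the original proof. We thus obtain the exact
statement of~\cite{ABN} (Theorem~\ref{thm:ribbon}).

The closest earlier work is Laborde-Zubieta's enumeration of pointed
corners~\cite{LZ}. Our Lemma~\ref{lem:open} is the bijection
of~\cite[Section~3.2]{LZ}, used there to count pointed corners from the known
number of tableaux. He also shows, by a bijection on lattice paths, that the
tableaux with a given arrangement of points have on average one pointed
corner~\cite[Section~3.5]{LZ}. So the equality of cardinalities in our
Lemma~\ref{lem:strip} is his, as is the idea of proving it by moving the boundary
while the points stay fixed; the lemma should be seen as a variant of his result.
What we add is the observation that one cell per column takes pointed corners to
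the special points of~\cite{ABN}, and the use of this to prove the insertion
theorem. None of these earlier results is assumed below.\medskip

The note is organized as follows. Section~\ref{sec:defs} fixes the vocabulary.
Section~\ref{sec:insertion} contains the whole proof. Section~\ref{sec:enum},
which the proof does not need, shows that the simpler insertion also keeps track
of the usual statistics, and Section~\ref{sec:further} compares the two
insertions.

\section{Definitions and Notation}
\label{sec:defs}

\subsection{Basic definitions}

A \emph{Ferrers diagram} is a top-justified array of cells whose columns have
heights $h_1\geq\dots\geq h_m\geq1$ from left to right. Rows are numbered from
the top and columns from the left. A \emph{line} is a row or a column, and a
\emph{corner} is a cell which is the last one in both of its lines. Each line
ends with a \emph{boundary edge}: the right side of a row, or the bottom side of
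a column. These edges form a path, the \emph{boundary}, which we read from
Southwest to Northeast.

A \emph{ribbon} is a sequence of cells, each of which is immediately to the right
of, or immediately above, the previous one.

\subsection{Tree-like tableaux}

\begin{defi}[Tree-like tableau \cite{ABN}]
A \emph{tree-like tableau}, or \emph{tableau} for short, is a Ferrers diagram in
which some cells carry a point, in such a way that:
\begin{enumerate}
\item the top left cell carries a point, the \emph{root};
\item each other point has exactly one of the following: some point above it in
its column, or some point to its left in its row;
\item each line contains a point.
\end{enumerate}
\end{defi}

The \emph{size} of a tableau is its number of points, and $\TLT_n$ is the set of
tableaux of size $n$. The root is the first point of two lines, and each other
point is the first point of exactly one line. Hence a tableau of size $n$ has
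$n+1$ lines and $n+1$ boundary edges; in particular $\TLT_n$ is finite.

We write $\MT_n$ for the set of pairs $(S,p)$ in which $S\in\TLT_n$ and $p$ is a
point lying in a corner of $S$.

\section{The two insertions}
\label{sec:insertion}

\subsection{Main result}

\begin{defi}[Special point \cite{ABN}]
The \emph{special point} of a tableau is the rightmost point that lies in the
bottom cell of its column.
\end{defi}

It exists because the last row contains a point.

\begin{defi}[$\is$]
Let $e$ be a boundary edge of a tableau $T$.
\begin{enumerate}
\item[(a)] If $e$ ends row $r$, insert a new column of $r$ cells just to the
right of $e$; if $e$ ends column $c$, insert a new row of $c$ cells just below
$e$. Put a point $p$ in the last cell of the new line, call the result $S$, and
set $\Open(T,e)=(S,p)$.
\item[(b)] Add an empty cell at the bottom of each column of $S$ strictly to the
right of $p$, and call the result $\Strip(S,p)$.
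\end{enumerate}
We define $\is=\Strip\circ\Open$.
\end{defi}

Step (a) is also the first step of $\ip$. Figure~\ref{fig:example} gives an
example.

\begin{figure}[ht]
\centering
\ytableausetup{boxsize=1.2em,aligntableaux=top}
$T=$ \begin{ytableau}
\bullet & ~ & \bullet\\
\bullet & \bullet & ~\\
\bullet
\end{ytableau}
\qquad
$S=$ \begin{ytableau}
\bullet & ~ & \bullet\\
\bullet & q & ~\\
\bullet\\
p
\end{ytableau}
\qquad\qquad
\begin{ytableau}
\bullet & ~ & \bullet\\
\bullet & q & ~\\
\bullet & \times & \times\\
p
\end{ytableau}
\qquad
\begin{ytableau}
\bullet & ~ & \bullet\\
\bullet & q & ~\\
\bullet & \times\\
p & \times
\end{ytableau}
\caption{Insertion at the first boundary edge of $T$. The new point is $p$, and
$q$ is the special point of $S$. The last two tableaux are the results of $\is$
and of $\ip$; crosses mark the added empty cells.}
\label{fig:example}
\end{figure}

\begin{thm}
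\label{thm:strip}
For $n\geq1$, $\is$ is a bijection from the set of pairs $(T,e)$, with
$T\in\TLT_n$ and $e$ a boundary edge of $T$, onto $\TLT_{n+1}$.
\end{thm}

We show that each of the two steps is a bijection.

\begin{lemma}[{\cite[Section~3.2]{LZ}}]
\label{lem:open}
$\Open$ is a bijection from these pairs $(T,e)$ onto $\MT_{n+1}$.
\end{lemma}

\begin{proof}
A point in a corner has nothing below it or to its right, so it plays no role in
condition~(2) for the other points. The new point $p$ is in a corner. It is alone
in the new line, while its other line contains an earlier point by~(3). Thus
$(S,p)\in\MT_{n+1}$.

Conversely, let $(S,p)\in\MT_{n+1}$. Since $S$ has more than one cell, $p$ is not
the root, so by~(2) it is alone in exactly one of its two lines. Deleting that
line leaves a tableau $T$, because the other line keeps a point. If $e$ is the
edge that ends this other line in $T$, then $(T,e)$ is the unique preimage of
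$(S,p)$.
\end{proof}

\begin{lemma}
\label{lem:strip}
$\Strip$ is a bijection from $\MT_{n+1}$ onto $\TLT_{n+1}$.
\end{lemma}

\begin{proof}
Suppose that a column of height $r$ in a tableau ends with a point $p$. The
columns to its right have height at most $r$, and
\begin{itemize}
\item $p$ is in a corner if and only if they all have height at most $r-1$;
\item $p$ is special if and only if they all end with an empty cell.
\end{itemize}
Adding an empty cell to each of these columns turns the first situation into the
second, and erasing the bottom cell of each turns the second into the first.
These operations are inverse to each other. They keep the heights weakly
decreasing, touch no point, and neither create nor destroy a line, so they send
tableaux to tableaux. As each tableau has exactly one special point, it has
exactly one preimage.
\end{proof}

Theorem~\ref{thm:strip} follows by composing the two lemmas. Starting from the
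only tableau of size $1$, we get:

\begin{cor}
There are $n!$ tree-like tableaux of size $n$.
\end{cor}

\subsection{The ribbon insertion}

We now turn to the procedure of~\cite{ABN}.

\begin{defi}[$\ip$]
Let $(S,p)\in\MT_{n+1}$, and let $q$ be the special point of $S$. If $q=p$, set
$\Rib(S,p)=S$. Otherwise $\Rib(S,p)$ is obtained by adding along the boundary of
$S$ the ribbon of empty cells that runs from the cell just right of $p$ to the
cell just below $q$. We define $\ip=\Rib\circ\Open$.
\end{defi}

This is the map of~\cite[Definition~2.2]{ABN}, where the two cases are phrased in
terms of $T$. Indeed, the columns of $S$ to the right of $p$ are the columns of
$T$ whose boundary edges come after $e$. So $q$ is the special point of $T$ if the
edge under that point comes strictly after $e$, and $q=p$ otherwise.

\begin{thm}[{\cite[Theorem~2.3]{ABN}}]
\label{thm:ribbon}
For $n\geq1$, $\ip$ is a bijection from the set of pairs $(T,e)$, with
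$T\in\TLT_n$ and $e$ a boundary edge of $T$, onto $\TLT_{n+1}$.
\end{thm}

\begin{proof}
The map $\Open$ is bijective, and $|\MT_{n+1}|=|\TLT_{n+1}|$ by
Lemma~\ref{lem:strip}. It is therefore enough to recover $(S,p)$ from
$U=\Rib(S,p)$, which we do as in~\cite{ABN}.

Each column of $U$ to the right of $p$ either ends in the ribbon or lies to the
right of $q$, so it ends with an empty cell. Hence $p$ is the special point of
$U$. If $p$ is in a corner of $U$, no ribbon was added and $S=U$. If not, walk in
$U$ from $p$, going right when possible and up otherwise, until the next point.
As $S$ is left-justified, a cell of $U$ to the right of a ribbon cell is again a
ribbon cell. So the walk passes through exactly the cells of the ribbon before
stopping at $q$, and this determines $S$.
\end{proof}

\section{Refined enumeration}
\label{sec:enum}

Let $e_0,\dots,e_n$ be the boundary edges of $T\in\TLT_n$, in order. The
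\emph{boundary word} $w_0\cdots w_n$ of $T$ has $w_j=H$ if $e_j$ is horizontal and
$w_j=V$ if it is vertical. Let $\dleft(T)$ and $\dtop(T)$ count the non-root
points in the first column and in the first row. Let $\cro(T)$ count the
\emph{crossings}, that is, the empty cells having a point above them and a point
to their left.

\begin{prop}
\label{prop:stats}
Let $T\in\TLT_n$ have boundary word $w_0\cdots w_n$. In passing from $T$ to
$\is(T,e_i)$:
\begin{enumerate}
\item[(a)] the letter $w_i$ is replaced by $H$, and a $V$ is appended to the word;
\item[(b)] $\dleft$ increases by one if $i=0$, $\dtop$ increases by one if $i=n$,
and they are otherwise unchanged;
\item[(c)] $\cro$ increases by the number of $j>i$ with $w_j=H$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) $\Open$ replaces $w_i$ by $HV$. The height of a column is the number of
letters $V$ after its letter $H$, so $\Strip$ moves the new $V$ to the end.

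(b) The inserted line is never the first row or column. The new point is in the
first column exactly when $i=0$, and in the first row exactly when $i=n$.

(c) The inserted line contains no crossing, and the old cells keep their status.
Each cell added by $\Strip$ extends a row and a column of $S$, so it is a crossing
by~(3). There is one such cell for each horizontal edge after $e_i$.
\end{proof}

By Theorem~\ref{thm:strip}, tableaux of size $n$ correspond bijectively to
sequences $(a_1,\dots,a_n)$ with $0\leq a_k<k$: here $a_1=0$, and for $k\geq2$ the
$k$th point is inserted at the edge $e_{a_k}$. Part~(a) gives the shape directly:
\begin{equation}
\label{eq:shape}
w_j=H\quad\Longleftrightarrow\quad j\in\{a_1,\dots,a_n\}.
\end{equation}
We deduce two known formulas, which were derived from $\ip$ in~\cite{ABN}.

\begin{cor}[\cite{CN,CH}]
For $n\geq1$,
\[
\sum_{T\in\TLT_n}x^{\dleft(T)}y^{\dtop(T)}=\prod_{k=0}^{n-2}(x+y+k),
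\qquad
\frac1{n!}\sum_{T\in\TLT_n}\cro(T)=\frac{(n-1)(n-2)}{12}.
\]
\end{cor}

\begin{proof}
By Proposition~\ref{prop:stats}(b), going from size $n$ to size $n+1$ multiplies
the first sum by $x+y+n-1$. For the second, take $T$ uniformly in $\TLT_n$, so
that the $a_k$ are independent and uniform. By~\eqref{eq:shape}, the probability
that $w_j=V$ is $\prod_{k=j+1}^n(1-1/k)=j/n$. By
Proposition~\ref{prop:stats}(c), insertion at a uniform edge then adds on average
\[
\sum_{j=0}^n\frac{j}{n+1}\Bigl(1-\frac jn\Bigr)=\frac{n-1}{6}
\]
crossings. Both formulas follow by induction from $n=1$.
\end{proof}

\section{Further remarks and questions}
\label{sec:further}

The tableaux $\is(T,e)$ and $\ip(T,e)$ have the same points, the same special
point, and the same numbers of rows and columns. In particular they have the same
underlying tree, and they differ only by crossings.

For crossings, each insertion has its own advantage. Ribbons lead to the
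permutation pattern 2-31~\cite[Section~4.1]{ABN}, while strips lead to the simple
rule~\eqref{eq:shape}. In the coding of Section~\ref{sec:enum},
Proposition~\ref{prop:stats}(c) says that $\cro(T)$ counts the pairs $k<\ell$ with
$a_k>a_\ell$ in which $a_k$ is the first occurrence of its value. Can the known
results on the distribution of crossings among tableaux of a given shape be
derived directly from this description?

\end{document}
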